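\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newcommand{\md}{\operatorname{mod}}
\newcommand{\smod}{\underline{\operatorname{mod}}\,}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\title{All the Galois coverings of a cluster-tilted algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

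\begin{document}
\maketitle

\begin{abstract}
Assem, Br\"ustle and Schiffler compared the modules over the repetitive algebra of a tilted algebra with those over one particular Galois covering of the corresponding cluster-tilted algebra. We extend their theorem to every Galois covering, with an arbitrary group, and determine exactly when the push-down functor is dense. For this, we show that every connected cluster-tilted algebra has a universal Galois covering, and we compute its group.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Cluster-tilted algebras were defined in \cite{BMR} as the endomorphism algebras of tilting objects in the cluster categories of \cite{BMRRT}. By \cite{ABS1}, they are the trivial extensions $\tilde C=C\ltimes E$ of tilted algebras $C$ by the bimodule $E=\Ext^2_C(DC,C)$. Placing $E$ in degree one defines a Galois covering $\check C\to\tilde C$ with group $\ZZ$, the cluster repetitive algebra. The main theorem of \cite{ABS2} compares $\check C$ with the repetitive algebra $\hat C$. It says that the functor from the cluster category onto $\md\tilde C$ lifts to a full and dense functor $\md\hat C\to\md\check C$ with an explicit kernel, and that the push-down functor $\md\check C\to\md\tilde C$ is dense.

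The quotient construction behind this theorem works in general triangulated categories \cite{KZ,IY}. The finite cyclic quotients of $\check C$ were studied in \cite{Z}, and the density question for algebras of global dimension two in \cite{AO}. The coverings in these works are the cyclic ones defined by the functor $F=\tau^{-1}[1]$. A cluster-tilted algebra usually has many others. In the representation-finite case they are governed by the classical theory \cite{BG,G}. In infinite type, the closest result known to us is Le Meur's construction of the universal covering of the tilted algebra $C$ itself \cite{L}.

Our objective is to treat all Galois coverings of $\tilde C$, in every representation type and every characteristic. Let $C=\End_AT$, where $T$ is a tilting module over the path algebra $A$ of a finite connected acyclic quiver $Q$, and let $\cC$ be the cluster category of $A$. We leave aside the degenerate case $E=0$, in which $\tilde C=C$ is hereditary. We call $C$ \emph{normalised} if $Q$ is Dynkin or $T$ has no preinjective summand. This can always be arranged without changing $\tilde C$, $\check C$ or $\smod\hat C$, see \ref{s:cta}.

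We shall see that any Galois covering $R\to\tilde C$ induces, modulo $E$, a Galois covering $C'\to C$. We denote by $\hat C'$ and $\check C'$ the repetitive and the cluster repetitive categories of $C'$. We let $\mathcal J$ be the ideal of morphisms in $\md\hat C'$ which factor through direct sums of projective modules and of modules $\tau F^iP$, with $P$ a projective $C'$-module and $i\in\ZZ$.

\begin{thm}\label{main}
Let $C$ be normalised and $p:R\to\tilde C$ be any Galois covering. After composing $p$ with an automorphism of $\tilde C$, there exist Galois coverings $\sigma:R^\sharp\to\check C'$ and $\rho:R^\sharp\to R$, whose groups are free, and a commutative diagram
\[
\xymatrix@C=55pt@R=32pt{
\md\hat C'\ar[r]^{\phi}\ar[d]_{\hat\pi}&\md\check C'\ar[d]&\md R^\sharp\ar[l]_{\sigma_\lambda}\ar[d]^{\rho_\lambda}\\
\cC\ar[r]^{\Hom_\cC(T,-)}&\md\tilde C&\md R\ar[l]_{p_\lambda}}
\]
whose right hand square consists of push-down functors. Moreover:
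\begin{itemize}
\item[(a)] The functors $\phi$, $\sigma_\lambda$ and $\rho_\lambda$ are dense. The functor $\phi$ is full and induces an equivalence $\md\hat C'/\mathcal J\cong\md\check C'$.
\item[(b)] The image of $p_\lambda$ consists of the modules $\Hom_\cC(T,\hat\pi M)$ with $M\in\md\hat C'$.
\item[(c)] The functor $p_\lambda$ is dense if and only if $C'$ is a disjoint union of copies of $C$.
\end{itemize}
\end{thm}

For $R=\tilde C$, the left hand square is the theorem of \cite{ABS2}. The proof of Theorem \ref{main} rests on a classification of the coverings. Let $r$ be the number of connected components of the endomorphism algebra of the right $C$-module $E$, and let $\FF_b$ denote the free group of rank $b$.

\begin{thm}\label{univ}
The algebra $\tilde C$ has a connected Galois covering of which every connected Galois covering is a quotient, up to an automorphism of $\tilde C$. Its group is a free product
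\[
\FF_{b_0}*(\FF_{b_1}\times\ZZ)*\cdots*(\FF_{b_r}\times\ZZ),
\qquad b_0+\cdots+b_r=|Q_1|-|Q_0|+1 .
\]
\end{thm}

It follows that there is a largest connected covering with dense push-down functor. Its group is $\FF_r$, so it is strictly larger than $\check C$ as soon as $r\ge2$. We also determine the coverings $R$ which, like $\check C$, come from the cluster category.

Section \ref{s1} translates coverings into gradings and recalls the case of tilted algebras. We prove Theorem \ref{univ} in section \ref{s2} and Theorem \ref{main} in section \ref{s3}. Section \ref{s4} deals with the extension of a covering to the cluster category.

\section{Coverings and gradings}\label{s1}

\subsection{Notation}
The field $k$ is algebraically closed and $D=\Hom_k(-,k)$. Modules are finite dimensional right modules unless stated otherwise. We keep the notation of the introduction and write $T=\oplus_aT_a$ with the $T_a$ indecomposable. The algebra $C$ is triangular of global dimension two. We identify $\cD=\cD^b(\md A)$ with $\cD^b(\md C)$ by means of $-\otimes^{\mathbf L}_CT$, so that $T=C$ in $\cD$, and $\cC=\cD/F$.

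An indecomposable object $X$ of $\cD$ is \emph{exceptional} if $\Hom_\cD(X,X[1])=0$. It is then a brick, that is, $\End X=k$. Exceptional $A$-modules are determined by their dimension vectors. We refer to \cite{H} for tilting theory and derived categories.

\subsection{Cluster-tilted algebras}\label{s:cta}
We have $\tilde C=\End_\cC T$. By \cite{BMR}, the functor $X\mapsto\overline X=\Hom_\cC(T,X)$ induces an equivalence from the quotient of $\cC$ by $\add\tau T$ to $\md\tilde C$. It sends the $T_a$ to the indecomposable projectives and the $\tau^2T_a$ to the indecomposable injectives. The translation quiver $\Gamma(\md\tilde C)$ is obtained from $\Gamma(\cC)$ by deleting the $\tau T_a$. For an $A$-module $X$, we have
\begin{equation}\label{e1}
\begin{gathered}
\overline X=\Hom_A(T,X)\oplus\Hom_\cD(T,FX),\\
\Hom_\cD(T,FX)\cong D\Hom_\cD(X,\tau^2T).
\end{gathered}
\end{equation}
If the second summand vanishes, then $\overline X$ is annihilated by $E$.

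Suppose that $Q$ is not Dynkin. Then $\Gamma(\cC)$ consists of the transjective component $\ZZ Q$ and the regular components of $\Gamma(\md A)$. For large $m$, the object $\tau^{-m}T$ of $\cC$ is therefore represented by a tilting module with only preprojective and regular summands. This gives the normalisation mentioned in the introduction. We do not use it before \ref{s:dense}.

\subsection{Gradings}\label{s:gr}
Let $\Lambda$ be a basic connected finite dimensional algebra with a complete set $\{e_a\}$ of primitive orthogonal idempotents, and let $G$ be a group. In a \emph{$G$-grading} $\Lambda=\oplus_g\Lambda_g$, we require the $e_a$ to have degree $1$ and the radical to be homogeneous. The last condition is automatic if $\Lambda$ is triangular. The category $\Lambda\#G$ has objects $(g,a)$, and
\[e_{g,a}(\Lambda\#G)e_{h,b}=e_a\Lambda_{g^{-1}h}e_b.\]
The projections $\Lambda\#G\to\Lambda$ are exactly the Galois coverings of $\Lambda$ with group $G$ by locally bounded categories, see \cite{CM}. We do not assume coverings to be connected.

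To \emph{conjugate} a grading is to give $e_a\Lambda_ge_b$ the degree $g_agg_b^{-1}$, for some $g_a\in G$. This does not change the covering up to isomorphism. The covering is connected if and only if no conjugate grading takes its values in a proper subgroup. It is \emph{trivial}, that is, a disjoint union of copies of $\Lambda$, if and only if some conjugate is concentrated in degree $1$. Two gradings are \emph{equivalent} if they differ by a conjugation and an automorphism fixing the $e_a$. A surjection $G'\to G$ turns a $G'$-grading into a $G$-grading, and $\Lambda\#G'\to\Lambda\#G$ is then a Galois covering whose group is the kernel.

The $\Lambda\#G$-modules are the graded $\Lambda$-modules, and the push-down functor is the forgetful functor $u$. Objects in its essential image are called \emph{gradable}. The \emph{shift} ${}^gM$ is defined by $({}^gM)_{gh}=M_h$. A morphism $M\to N$ has degree $g$ if it maps each $M_h$ into $N_{gh}$. The space $\Hom(uM,uN)$ is the direct sum of its homogeneous components. The same holds in the bounded derived category when the global dimension is finite.

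Push-down functors preserve minimal projective presentations and commute with $\tau$ and $\tau^{-1}$. We also use Gabriel's theorem \cite[3.5, 3.6]{G}: if $S\to S'$ is a Galois covering with a torsion-free group $K$, then the push-down functor preserves indecomposability and identifies $\Gamma(\md S)/K$ with a union of components of $\Gamma(\md S')$. The next lemma is standard.

\begin{lem}\label{shift}
\begin{itemize}
\item[(a)] Let $X,Y$ be graded modules, or objects of the graded derived category. If $uX$ is an indecomposable summand of $uY$, then a shift of $X$ is a summand of $Y$.
\item[(b)] Two gradings of a brick differ by a unique shift.
\end{itemize}
\end{lem}

\begin{proof}
(a) Factor the identity of $uX$ as $qi$ through $uY$. Its component of degree $1$ is $\sum_gq_{g^{-1}}i_g$, and one of these terms is invertible because $\End uX$ is local.

(b) The identity spans the space of morphisms between the two graded modules, hence it is homogeneous.
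\end{proof}

\subsection{Gradings of a tilted algebra}
The results of this subsection are due to Le Meur \cite{L}. We give short proofs in the form we need. For a $G$-grading of $C$, we set $C'=C\#G$ and $\cD'=\cD^b(\md C')$.

\begin{lem}\label{exc}
Every exceptional object of $\cD$ is gradable.
\end{lem}

\begin{proof}
The indecomposable projective $C$-modules, suitably ordered, form a complete exceptional sequence of gradable objects. Mutations are defined by cones of evaluation and coevaluation maps. Writing these maps in homogeneous bases of the morphism spaces, we see that mutations preserve gradability. By \cite{CB}, every exceptional object occurs, up to suspension, in an iterated mutation of any complete exceptional sequence.
\end{proof}

Let $H=\pi_1(Q)$, a free group of rank $|Q_1|-|Q_0|+1$. It grades $A$ in such a way that $A\#H$ is the path category of the universal covering tree of $Q$.

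\begin{lem}\label{tilted}
\begin{itemize}
\item[(a)] A $G$-grading of one of $A$ and $C$ can be completed by gradings of the other and of $T$, making ${}_CT_A$ a graded bimodule. Then $A\#G$ is connected, or trivial, if and only if $C\#G$ is.
\item[(b)] Grade $C$ by $H$ as in (a). Every $G$-grading of $C$ is equivalent to one induced along a homomorphism $H\to G$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The indecomposable summands of $T_A$ are exceptional. Those of ${}_CT$ are dual to the exceptional $C$-modules $\Hom_A(T,I)$, with $I$ indecomposable injective. So on either side they are gradable by Lemma \ref{exc}, which also applies to $A$, and their gradings are unique up to shift. Since $C=\End_AT$ and $A=(\End_CT)^{\rm op}$, the other algebra inherits a grading, unique up to conjugation. If the first grading takes its values in a subgroup, the construction can be carried out in that subgroup. This gives the second assertion.

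(b) Complete the grading as in (a). Choose homogeneous arrows in $A$, and conjugate so that those of a spanning tree have degree $1$. This shows that the grading of $A$ is induced from $H$, up to conjugation and an automorphism fixing the idempotents. The twist of $T_a$ by this automorphism is exceptional and has the same dimension vector, so it is isomorphic to $T_a$. By Lemma \ref{shift}, it is isomorphic as a graded module to a shift of $T_a$ with the grading induced from $H$. We conclude by passing to endomorphism algebras.
\end{proof}

\section{The universal covering}\label{s2}

\subsection{}
We start with the structure of $E$ as a right module. Its rigidity is known, see \cite{SS}.

\begin{lem}\label{E}
The module $E_C$ is a direct sum of exceptional modules, and $F^{-1}E$ is a $C$-module.
\end{lem}

\begin{proof}
We take cohomology with respect to $\md C$. Then $F=\mathbf R\Hom_C(DC,-)[2]$ and $E=H^0(FT)$. We have $FT=V[1]\oplus P[2]$, where $V=\tau_A^{-1}T$ and $P$ is a projective $A$-module. Let
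\[0\to tV\to V\to L\to0\]
be the canonical sequence for the torsion pair defined by $T$. An $A$-module $X$ has cohomology $tX$ in degree $0$ and $(X/tX)[1]$ in degree $1$. Hence $E=L[1]$.

Now $\Hom_A(L,T)\subseteq\Hom_A(V,T)\cong D\Ext^1_A(T,T)=0$. Since $\Hom_A(tV,L)=0$, the space $\Ext^1_A(L,L)$ embeds into $\Ext^1_A(V,L)\cong D\Hom_A(L,\tau_AV)$. The latter is zero because $\tau_AV\in\add T$. This proves the first statement.

Since $T$ is sincere and $\Hom_A(L,T)=0$, the module $L$ has no projective summand. So $F^{-1}E=\tau L$ is an $A$-module. It satisfies $\Ext^1_A(T,\tau L)\cong D\Hom_A(L,T)=0$, hence it lies in $\md C$.
\end{proof}

\subsection{}\label{s:blocks}
Fix a $G$-grading of $C$. Then $DC$ is a graded bimodule, with $(DC)_g=D(C_{g^{-1}})$. Thus $F$ lifts to an autoequivalence of $\cD'$ which commutes with the shifts. In particular, $E=H^0(FC)$ has a \emph{canonical} bimodule grading, which we denote by $E^\circ$. By Lemmata \ref{shift}, \ref{exc} and \ref{E}, there is a decomposition of graded right modules
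\[E^\circ=\bigoplus_{j\in J}M_j\]
with each $uM_j$ exceptional. We call a family $(x_j)\in G^J$ \emph{admissible} if $x_l=hx_jh^{-1}$ whenever there is a nonzero morphism $M_j\to M_l$ of degree $h$.

\begin{prop}\label{bimod}
The gradings which make $E$ a graded $C$-$C$-bimodule are exactly the gradings $\oplus_j{}^{x_j}M_j$ with $(x_j)$ admissible.
\end{prop}

\begin{proof}
The functor $H^0F=\Ext^2_C(DC,-)$ is right exact on graded modules, so it is isomorphic to $-\otimes_CE^\circ$. By Lemma \ref{E}, each $N_j=F^{-1}M_j$ is a graded module. We may therefore identify $N_j\otimes_CE^\circ$ with $M_j$. Under this identification, the following two statements hold.
\begin{itemize}
\item[(i)] Every morphism $f:M_j\to M_l$ of degree $h$ has the form $f'\otimes E$, where $f'=F^{-1}f:N_j\to N_l$ has degree $h$.
\item[(ii)] Let $\eta:C\to\oplus_jN_j$ be the image under $F^{-1}$ of the truncation map $FC\to H^0(FC)$. Then $\eta$ preserves degrees and $\eta\otimes E$ is the identity of $E$.
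\end{itemize}

Let $E^*$ be any bimodule grading. By (ii), the map $\eta\otimes E^*:E^*\to\oplus_jN_j\otimes_CE^*$ is an isomorphism of graded modules. So each $M_j$ is homogeneous in $E^*$. By Lemma \ref{shift}(b), its new grading is ${}^{x_j}M_j$ for a unique $x_j\in G$. A morphism $M_j\to M_l$ of degree $h$ has degree $x_lhx_j^{-1}$ for the new gradings. By (i), it also has degree $h$ for them. Hence $(x_j)$ is admissible.

Conversely, left multiplication by an element of $C_h$ is a matrix of morphisms $M_j\to M_l$ of degree $h$. It still has degree $h$ after an admissible family of shifts.
\end{proof}

Join two elements $(g,j)$ and $(g',l)$ of $G\times J$ if there is a nonzero degree-preserving morphism ${}^gM_j\to{}^{g'}M_l$. We call the components of the resulting graph the \emph{blocks}. The group $G$ permutes them with $r$ orbits. Choose representatives $\beta_1,\dots,\beta_r$, and let $G_i$ be the stabiliser of $\beta_i$.

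A family $(x_j)$ is admissible precisely when the function $(g,j)\mapsto gx_jg^{-1}$ is constant on each block. Taking its values on the $\beta_i$, we identify the admissible families with the tuples
\[z=(z_1,\dots,z_r)\in G^r\quad\text{such that $z_i$ centralises $G_i$.}\]
We write $E^z$ for the corresponding graded bimodule.

\subsection{}
We can now describe all gradings of $\tilde C$.

\begin{prop}\label{normal}
The ideal $E$ is homogeneous for every $G$-grading of $\tilde C$. Up to an automorphism of $\tilde C$ fixing the $e_a$, the grading has the form $C\oplus E^z$, where $C$ carries the grading of $\tilde C/E$.
\end{prop}

\begin{proof}
Order the idempotents so that $e_aCe_b=0$ for $a>b$. By \cite[2.6]{ABS1}, the bimodule $E$ is generated by arrows which run opposite to the relations of $C$. Thus $E$ is the ideal generated by the homogeneous subspaces $e_a\tilde Ce_b$ with $a>b$.

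Let $c\in C=\tilde C/E$ have degree $g$. Viewing $c$ in the subalgebra $C$ of $\tilde C$, write $c=s(c)+s'(c)$, where $s(c)$ is its component of degree $g$. Then $s'(c)\in E$. If $c'$ has degree $g'$, then $E^2=0$ gives
\[cc'=s(c)s(c')+s(c)s'(c')+s'(c)s(c').\]
The last two terms have no component of degree $gg'$, so $s(cc')=s(c)s(c')$. Therefore $c+e\mapsto s(c)+e$ is an automorphism of $\tilde C$ which carries $C$ onto a homogeneous subalgebra. Proposition \ref{bimod} now applies.
\end{proof}

\subsection{}\label{s:sharp}
With the notation of \ref{s:blocks}, consider the multiple HNN extension
\[G^\sharp=\langle\,G,t_1,\dots,t_r\mid t_ig=gt_i\ \text{ for }g\in G_i\,\rangle .\]
We use three standard consequences of its action on the Bass--Serre tree \cite[I.5]{S}. The group $G$ embeds into $G^\sharp$. A normal subgroup meeting $G$ trivially is free. If $G$ is torsion-free, so is $G^\sharp$.

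When $C$ is regarded as $G^\sharp$-graded, the $\beta_i$ are still blocks and keep their stabilisers. So $t=(t_1,\dots,t_r)$ defines a $G^\sharp$-grading $\tilde C=C\oplus E^t$. Explicitly, $M_j$ is shifted by $g^{-1}t_ig$, where $(g,j)\in\beta_i$. We apply this first to $H=\pi_1(Q)$, writing $H_1,\dots,H_r$ for the stabilisers.

\begin{thm}\label{universal}
The covering $\tilde C\#H^\sharp$ is connected. Every $G$-grading of $\tilde C$ is equivalent to one induced along a homomorphism $H^\sharp\to G$.
\end{thm}

\begin{proof}
The category $C\#H$ is connected by Lemma \ref{tilted}. Moreover, $E^t$ has a nonzero element with degree in $Ht_iH$ for each $i$. So the stabiliser of the component containing $C\#H$ contains $H$ and every $t_i$, and the covering is connected.

Let a $G$-grading of $\tilde C$ be given. Automorphisms of $C$ extend to $\tilde C$ by functoriality. By Proposition \ref{normal} and Lemma \ref{tilted}, we may thus assume that $C$ and $E$ are homogeneous, and that the grading of $C$ is induced along some $\psi:H\to G$. We use for $G$ the same modules $M_j$ as for $H$. Let $(x_j)$ be the admissible family defining the grading of $E$. The function $(h,j)\mapsto\psi(h)x_j\psi(h)^{-1}$ is constant on the blocks of $H\times J$, and its value $z_i$ on $\beta_i$ commutes with $\psi(H_i)$. Hence $t_i\mapsto z_i$ extends $\psi$ to $H^\sharp$, and this extension induces the given grading.
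\end{proof}

\subsection{}
To compute $H^\sharp$, we need the position of the $H_i$ in $H$. Set $\Lambda=C\#H$. Derivations are assumed to vanish on the idempotents.

\begin{lem}\label{der}
For every derivation $\delta$ of $\Lambda$, there is a $k$-valued function $f$ on the objects such that $\delta(c)=(f(a)-f(b))c$ for all $c\in e_a\Lambda e_b$.
\end{lem}

\begin{proof}
Let $A'=A\#H$, and let $T'$ be the $\Lambda$-$A'$-bimodule defined by the grading of $T$. The left modules $T'e_y$ have no self-extensions. So each of them has a linear endomorphism $\delta_y$ such that $\delta_y(cm)=\delta(c)m+c\,\delta_y(m)$.

For $x\in e_yA'e_{y'}$, the map $m\mapsto\delta_{y'}(mx)-\delta_y(m)x$ is $\Lambda$-linear. It is therefore right multiplication by an element $\delta'(x)$, and $\delta'$ is a derivation of $A'$. Since the quiver of $A'$ is a tree, we can add scalars to the $\delta_y$ so that $\delta'=0$. Then $\oplus_y\delta_y$ is $A'$-linear, so it acts by a scalar $f(a)$ on each brick $e_aT'$. The statement follows because $\Lambda$ acts faithfully on $T'$.
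\end{proof}

\begin{prop}\label{factor}
For a suitable choice of the representatives $\beta_i$, there is a subgroup $H_0$ such that $H=H_0*H_1*\cdots*H_r$.
\end{prop}

\begin{proof}
We construct a tree on which $H$ acts. Write $\Lambda=k\Delta/I$, and let $\mathfrak m$ be the arrow ideal of $k\Delta$. The quiver $\Delta$ is connected and acyclic. All bimodules below are finite dimensional at each pair of objects. They have projective covers, since the radical of $\Lambda$ is nilpotent.

\emph{Step 1: colouring the arrows.} The $\Lambda$-bimodule defined by $E^\circ$ is $E'=\oplus_{h,j}{}^hM_j$. It is the direct sum of the subbimodules $E_\beta=\oplus_{(h,j)\in\beta}{}^hM_j$, where $\beta$ runs through the blocks. Each $E_\beta$ is indecomposable. Indeed, an endomorphism of $E'$ gives a natural endomorphism of $-\otimes_\Lambda E'$, which acts by a scalar on each brick ${}^hN_j\otimes_\Lambda E'={}^hM_j$. By (i) and (ii) in the proof of Proposition \ref{bimod}, these scalars are constant on blocks and determine the endomorphism.

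Let $d:\Lambda\to\Omega$ be the universal derivation. We have the standard exact sequence of bimodules \cite{BK}
\[
0\to P_2=I/I^2\xrightarrow{\ \partial\ }P_1=\bigoplus_{\alpha:a\to b}\Lambda e_a\otimes e_b\Lambda\to\Omega\to0 .
\]
Here $\partial$ sends a path $v\alpha w$ to $v\otimes w$ in the summand indexed by the arrow $\alpha$. The map $\partial$ is radical, and $P_2$ is projective because the global dimension is two. Moreover, $E'$ is the cokernel of the bimodule dual $\partial^\vee:P_1^\vee\to P_2^\vee$, where $(\Lambda e_a\otimes e_b\Lambda)^\vee=\Lambda e_b\otimes e_a\Lambda$.

It follows that $\partial^\vee$ is the direct sum of the minimal projective presentations of the $E_\beta$ and of a map with zero target. Dualising back, we get
\[
P_2=\bigoplus_\beta P_{2,\beta},\qquad P_1=P_{1,0}\oplus\bigoplus_\beta P_{1,\beta},\qquad\partial(P_{2,\beta})\subseteq P_{1,\beta}.
\]
Thus $\Omega=\Omega_0\oplus\bigoplus_\beta\Omega_\beta$. The map $d$ identifies $\rad\Lambda/\rad^2\Lambda$ with the top of $\Omega$. After a linear change of arrows, each arrow lies in the top of one of these summands. We call the index of that summand, a block or $0$, the \emph{colour} of the arrow. A \emph{piece} is a connected component of the subquiver formed by the arrows of one colour.

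\emph{Step 2: the tree.} Let $\mathbb T$ be the bipartite graph which joins each piece to the points of $\Delta$ lying in it. It is connected. Suppose that it contains a simple cycle $a_0,K_1,a_1,\dots,K_m,a_m=a_0$. Let $q$ be the projection of $\Omega$ onto the summand given by the colour of $K_1$. Let $\iota:\Omega\to\Lambda$ be the bimodule map with $\iota d=[e_{a_0},-]$. Its image lies in $\rad\Lambda$, so the derivation $\delta=\iota qd$ satisfies
\[\delta(\alpha)\equiv\epsilon(\alpha)\alpha\pmod{\rad^2\Lambda}\]
for every arrow $\alpha$. Here $\epsilon(\alpha)$ is $1$ or $-1$ if $\alpha$ is an arrow of $K_1$ starting or ending at $a_0$, respectively, and is $0$ otherwise.

By Lemma \ref{der}, the signed sum of $\epsilon$ along any closed walk is zero in $k$. But joining $a_{i-1}$ to $a_i$ inside $K_i$, for each $i$, gives a closed walk along which this sum is $1$. This contradiction shows that $\mathbb T$ is a tree.

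A path in $\Delta$ never repeats a point, so it determines a reduced walk in $\mathbb T$. Consequently, all paths with given endpoints run through the same sequence of pieces, and enter them at the same points. In particular, a path parallel to an arrow lies in the piece of that arrow. Now $P_{1,\beta}$ is generated by elements of the spaces $e_aP_1e_b$, with $a\to b$ an arrow of colour $\beta$. So it is contained in the sum of the summands of $P_1$ indexed by arrows of colour $\beta$. As this holds for every colour, including $0$, these inclusions are equalities.

\emph{Step 3: each block colours exactly one piece.} Let $\omega\in e_aIe_b$ represent a member of a minimal generating set of $P_{2,\beta}$. Then $\omega\notin\mathfrak mI+I\mathfrak m$. Let $K$ be one of the pieces crossed by the paths from $a$ to $b$, and $c$ be the point where they enter it. Write
\[\omega=\sum_\alpha\sum_iv_{\alpha i}\,\alpha\,w_{\alpha i},\]
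where $\alpha$ runs through the arrows of $K$ starting at $c$. The $\alpha$-component of $\partial\omega$ is the class of $\sum_iv_{\alpha i}\otimes w_{\alpha i}$. If $K$ did not have colour $\beta$, each of these tensors would lie in $I\otimes k\Delta+k\Delta\otimes I$. This would give $\omega\in I\mathfrak m+\mathfrak mI$.

So all the pieces crossed have colour $\beta$. Adjacent pieces have different colours, hence $\omega$ lies in a single piece. Therefore $P_{2,\beta}\to P_{1,\beta}$ splits into a direct sum indexed by the pieces of colour $\beta$. Its dual is the minimal presentation of the indecomposable bimodule $E_\beta$, so there is exactly one such piece $K_\beta$.

\emph{Step 4: conclusion.} By Step 2, parallel arrows have the same colour. So an arrow $a\to b$ has colour $\beta$ if and only if $\Lambda e_b\otimes e_a\Lambda$ occurs in the term $P_{1,\beta}^\vee$ of the minimal presentation of $E_\beta$. The colouring is therefore $H$-equivariant. Thus $H$ acts on $\mathbb T$, and the stabiliser of $K_\beta$ is that of $\beta$. The edge stabilisers are trivial, because $H$ acts freely on the points of $\Delta$. By \cite[I.5.4]{S}, $H$ is the free product of a free group and of the stabilisers of suitable representatives of the vertex orbits. Among these are the orbits of $K_{\beta_1},\dots,K_{\beta_r}$, and we collect the remaining factors in $H_0$.
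\end{proof}

\begin{proof}[Proof of Theorem \ref{univ}]
For a connected covering, the homomorphism of Theorem \ref{universal} is surjective. This gives the first statement. By Proposition \ref{factor},
\[H^\sharp=H_0*(H_1\times\langle t_1\rangle)*\cdots*(H_r\times\langle t_r\rangle),\]
and the $H_i$ are free groups whose ranks add up to that of $H$.
\end{proof}

\begin{example}
(a) Let $C$ be given by the quiver $1\to2\to3\leftarrow4\leftarrow5$, with radical square zero. It is tilted of type $\mathbb A_5$, and the quiver of $\tilde C$ consists of two oriented triangles with a common point. We have $E_C=S_1^2\oplus S_5^2$, so $r=2$ and the universal group is $\FF_2$.

(b) The universal group need not be free. Let $C$ have arrows $\alpha_1,\alpha_2:1\to2$ and $\gamma_1,\gamma_2:2\to3$, with relations $\alpha_1\gamma_2=\alpha_2\gamma_1=0$ and $\alpha_1\gamma_1=\alpha_2\gamma_2$. This is the one-point extension of the Kronecker algebra by its non-simple indecomposable injective module. It is tilted with $H=\ZZ$, where $\alpha_1,\alpha_2,\gamma_1,\gamma_2$ have degrees $0,1,0,-1$. The module $E_C$ is the sum of the two exceptional modules $e_3E$ and $e_2E$, of dimension vectors $(3,4,0)$ and $(4,5,0)$. Left multiplication by $\gamma_1$ and $\gamma_2$ gives nonzero maps between them of degrees $0$ and $-1$. Hence $r=1$ and $H_1=H$, and the universal group is $\ZZ^2$.
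\end{example}

\section{The relation with the repetitive category}\label{s3}

\subsection{}
Fix a $G$-grading of $C$. The modules over the repetitive category $\hat C'$ are the $G$-graded $\hat C$-modules. The cluster repetitive category is $\check C'=\tilde C\#(G\times\ZZ)$, where $C_g$ has degree $(g,0)$ and $E^\circ_g$ has degree $(g,1)$.

We first construct the left hand square of Theorem \ref{main}, following the strategy of \cite{ABS2}. We use \cite[6.2]{IY}: if $\cU=\add\cU$ is a subcategory of a triangulated category with $\Hom(\cU,\cU[1])=0$, and every object is the cone of a morphism in $\cU$, then $X\mapsto\Hom(-,X)|_\cU$ induces an equivalence from the quotient by $\cU[1]$ to $\md\cU$.

\begin{prop}\label{phi}
There is a triangle equivalence $\smod\hat C'\cong\cD'$. Let $\hat\pi$ be the composition $\md\hat C'\to\cD'\to\cD\to\cC$. There is a full and dense functor $\phi:\md\hat C'\to\md\check C'$ with kernel $\mathcal J$ such that $u\phi\cong\Hom_\cC(T,\hat\pi-)$.
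\end{prop}

\begin{proof}
Embed $\md C'$ into $\md\hat C'$ as the modules over the zeroth copy of $C'$. By \cite{KV}, this extends to a triangle functor $\cD'\to\smod\hat C'$, which commutes with the shifts and with $u$. For $G=1$, it is Happel's equivalence \cite[II.4.9]{H}. On both sides, the ungraded morphism spaces are the direct sums of their homogeneous components. So the functor is fully faithful for every $G$.

Each indecomposable projective $\hat C'$-module is an extension of a projective module over one copy of $C'$ by the corresponding injective module over an adjacent copy. As $C'$ has finite global dimension, the image of our functor contains, by induction, the modules over every copy. The functor is therefore dense.

Let $\cU\subseteq\cD'$ be the additive closure of the objects $F^i({}^ge_aC)$. By \eqref{e1} and the definition of $E^\circ$, these objects form a category isomorphic to $\check C'$. We have $\Hom(\cU,\cU[1])=0$, because $\Hom_\cC(T,T[1])=0$. For $X\in\cD'$, the space
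\begin{equation}\label{e2}
\bigoplus_{i,g}\Hom_{\cD'}(F^i({}^gC),X)=\Hom_\cC(T,uX)
\end{equation}
is finite dimensional, so $X$ has a right $\cU$-approximation. Its cone $Y$ satisfies $\Hom(\cU,Y)=0$. By \ref{s:cta}, $uY$ lies in $\add\{F^iT[1]\}_{i\in\ZZ}$, and Lemma \ref{shift} gives $Y\in\cU[1]$.

Hence the quotient of $\cD'$ by $\cU[1]=\tau\cU$ is equivalent to $\md\check C'$. We let $\phi$ be the composition of the two quotient functors $\md\hat C'\to\cD'\to\md\check C'$. Its kernel is $\mathcal J$, and \eqref{e2} gives the last assertion.
\end{proof}

\subsection{}\label{s:dense}
From now on, $C$ is normalised. The next proposition reduces the density of a push-down functor to a question about $C$-modules.

\begin{prop}\label{dense}
Let $\tilde C$ be graded by a group $G'$, and let $G'\to G$ be a surjective homomorphism. If every $G$-graded $C$-module lifts to a $G'$-graded $C$-module, then every $G$-graded $\tilde C$-module lifts to a $G'$-graded $\tilde C$-module.
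\end{prop}

\begin{proof}
Call an indecomposable $\tilde C$-module $\overline X$ \emph{special} if the component of $X$ in $\Gamma(\cC)$ is transjective or contains a summand of $T$.

We first claim that special modules are gradable for every grading of $\tilde C$. By Theorem \ref{universal}, every grading is conjugate to one induced from some grading by the torsion-free group $H^\sharp$. By Gabriel's theorem, it thus suffices to find, in the component of $\overline X$ in $\Gamma(\md\tilde C)$, a module which is gradable for every grading.

Suppose that the component of $X$ contains a summand of $T$. Take a shortest walk in $\Gamma(\cC)$ from $X$ to the set of the $\tau T_a$. Its penultimate point is adjacent to some $\tau T_a$, hence also to $T_a$ or to $\tau^2T_a$. So the component of $\overline X$ contains a projective or an injective module, and these are gradable. Otherwise, no point of the transjective component is deleted. The component of $\overline X$ then contains $\overline I=\Hom_A(T,I)$, for $I$ an indecomposable injective $A$-module. This is an exceptional $C$-module. It is gradable by Lemma \ref{exc}, since $E$ is homogeneous. The claim is proved.

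Next, let $\overline X$ be indecomposable and not special. Then $X$ is a regular $A$-module, and $\tau^m\overline X=\overline{\tau^mX}$ is nonzero and non-projective for all $m$. By \eqref{e1}, this module is annihilated by $E$ whenever $\Hom_A(\tau^{m-2}X,T)=0$. We check that this holds for all large $m$. The module $T$ has no preinjective summand, and its preprojective summands receive no maps from regular modules. If $A$ is tame, the regular summands of $T$ lie in tubes different from that of $X$. If $A$ is wild, we apply Kerner's lemma \cite[1.1]{K}: for regular modules $X$ and $Y$, we have $\Hom_A(\tau^mX,Y)=0$ for all large $m$.

Finally, let $M$ be an indecomposable $G$-graded $\tilde C$-module. Note that $uM$ may decompose if $G$ has torsion. Suppose that $uM$ has a special summand. We give this summand a $G'$-grading. By Lemma \ref{shift}(a), $M$ is a shift of the induced $G$-graded module, so $M$ lifts. If $uM$ has no special summand, then $\tau^mM$ is a $G$-graded $C$-module for large $m$, and $M\cong\tau^{-m}\tau^mM$. By hypothesis, $\tau^mM$ has a lift $N$. Then $\tau^{-m}N$ is a lift of $M$.
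\end{proof}

\subsection{}
We are ready to prove the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{normal}, we may assume that $R=\tilde C\#G$ for a grading $C\oplus E^z$. Let $R^\sharp=\tilde C\#G^\sharp$, as in \ref{s:sharp}. The identity of $G$ extends to two surjections
\[
G^\sharp\to G\times\ZZ,\quad t_i\mapsto(1_G,1),\qquad\text{and}\qquad G^\sharp\to G,\quad t_i\mapsto z_i .
\]
They induce the gradings which define $\check C'$ and $R$, respectively. Their kernels meet $G$ trivially, so they are free. This gives $\sigma$, $\rho$ and the right hand square. The left hand square is given by Proposition \ref{phi}.

(a) It remains to show that $\sigma_\lambda$ and $\rho_\lambda$ are dense. A $G$-graded $C$-module is $G^\sharp$-graded through the inclusion $G\subseteq G^\sharp$. A $(G\times\ZZ)$-graded $C$-module is a direct sum of shifts of $G$-graded ones. So Proposition \ref{dense} applies to both surjections.

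(b) This follows from (a) and the commutativity of the diagram. We record a more precise form: for $X$ indecomposable in $\cD$,
\begin{equation}\label{e3}
\overline X\text{ lies in the image of }p_\lambda\iff X\text{ lies in the image of }u:\cD'\to\cD .
\end{equation}
The implication from right to left is contained in (b). For the converse, we may assume $\overline X\ne0$, since otherwise $X$ is exceptional. By (b), $\overline X\cong\overline{uY}$ for some $Y\in\cD'$, which we may take without summands in $\cU[1]$. By Lemma \ref{shift}, $uY$ has no summand of the form $\tau F^iT_a$. Hence $uY\cong F^iX$ for some $i$, and $X\cong uF^{-i}Y$.

(c) If $C'$ is trivial, then every object of $\cD$ is gradable, and $p_\lambda$ is dense by \eqref{e3}. Conversely, assume that $p_\lambda$ is dense, and grade $A$ and $T$ as in Lemma \ref{tilted}. Applying \eqref{e3} and $-\otimes^{\mathbf L}_CT$, we see that every $A$-module is gradable. Choose homogeneous arrows in $A$, and consider the representation with $k$ at each point and the identity on each arrow. A grading of it is a family $(g_a)$ such that each arrow $a\to b$ has degree $g_a^{-1}g_b$. Thus $A\#G$ is trivial, and so is $C'$ by Lemma \ref{tilted}.
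\end{proof}

\subsection{}
Applied to the trivial group, the construction of \ref{s:sharp} gives a connected Galois covering $\check C_{\rm free}\to\tilde C$ with group $\FF_r$. It has $\check C$ as a quotient.

\begin{cor}
\begin{itemize}
\item[(a)] A connected Galois covering of $\tilde C$ has a dense push-down functor if and only if it is a quotient of $\check C_{\rm free}$, up to an automorphism of $\tilde C$.
\item[(b)] All Galois coverings of $\tilde C$ have dense push-down functors if and only if $Q$ is a tree.
\item[(c)] For every Galois covering $R$, the quivers $\Gamma(\md R)$ and $\Gamma(\md\check C')$ are the quotients of $\Gamma(\md R^\sharp)$ by the groups of $\rho$ and $\sigma$, respectively.
\end{itemize}
\end{cor}

\begin{proof}
(a) By Theorem \ref{main}(c), density means that the grading is equivalent to one with $C$ in degree $1$. The proof of Theorem \ref{universal}, with the trivial group in place of $H$, shows that these are the gradings induced from $\FF_r$.

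(b) This follows from Theorem \ref{main}(c) and Lemma \ref{tilted}.

(c) This follows from Theorem \ref{main}(a) and Gabriel's theorem.
\end{proof}

\begin{example}
The criterion of Theorem \ref{main}(c) has to be read on a normalised $C$. Let $C$ be given by two paths $1\to2\to4$ and $1\to3\to4$, with radical square zero. It is tilted of type $\tilde{\mathbb A}_3$. The algebra $\tilde C$ is monomial and has two new arrows $4\rightrightarrows1$. Grade it by $\ZZ$, with $C$ in degree zero and the new arrows in two different degrees. Then $C'$ is trivial. However, the module of dimension vector $(1,0,0,1)$ on which both new arrows act by the identity is not gradable.
\end{example}

\section{The relation with the cluster category}\label{s4}

\subsection{}
The covering $\check C\to\tilde C$ is the restriction of the covering $\ind\cD\to\ind\cC$. We now ask which coverings share this property. Let $p:R\to\tilde C$ be a connected covering with group $G$, given by a grading $C\oplus E^z$. Let $\cC_p$ be the full subcategory of $\ind\cC$ formed by the $X$ such that $\overline X$ is gradable. By \eqref{e3} and Lemma \ref{exc}, it contains the images of all exceptional objects. A covering which extends $p$ cannot be defined on any other object, since it would make $\overline X$ a graded module.

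\begin{thm}\label{central}
The grading of $\tilde C=\End_\cC T$ extends to a $G$-grading of the category $\cC_p$ if and only if $z_1=\cdots=z_r$ is a central element of $G$. In this case, $R$ is a quotient of $\check C'$, and $\phi$ followed by push-down is a dense functor $\md\hat C'\to\md R$.
\end{thm}

\begin{proof}
Using \eqref{e3}, choose a lift to $\cD'$ of each object of $\cC_p$, taking $e_aC$ for $T_a$. The decomposition
\[\Hom_\cC(uX,uY)=\bigoplus_{g,i}\Hom_{\cD'}({}^gX,F^iY)\]
is a $(G\times\ZZ)$-grading of $\cC_p$. We call its first component the canonical grading.

Suppose that all $z_i$ equal a central element $y$. Then $(g,i)\mapsto gy^i$ is a homomorphism, and it induces the required extension. It also shows that $\rho$ factors through $\sigma$. The last statement thus follows from Theorem \ref{main}(a).

Conversely, suppose that an extension is given. We must find a central element $y$ with $E^z_{gy}=E^\circ_g$ for all $g$. This condition is invariant under conjugation of the grading.

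Assume first that $Q$ is Dynkin, so that $\ind\cD$ is the mesh category of $\ZZ Q$. For each arrow $X\to Y$, the space $\Hom_\cC(X,Y)$ is one-dimensional, as one sees by placing $X$ and $Y$ on a slice. So the arrows are homogeneous. The mesh relation is the only linear relation between the paths of a mesh, hence these paths all have the same degree. Since $Q$ is a tree, there are elements $g_X\in G$ such that every morphism $X\to Y$ of $\ind\cD$ has degree $g_Yg_X^{-1}$. An arrow and its image under $F$ have the same degree, so $y=g_X^{-1}g_{FX}$ does not depend on $X$. After conjugation, $C$ has degree $1$ and $E$ has degree $y$. As $R$ is connected, $G=\langle y\rangle$, and we are done.

Assume now that $Q$ is not Dynkin. Replacing $A$ by $\tau^2A$ in $\cD$, we may suppose that both $T$ and $\tau^2T$ are $A$-modules. Let $\cX\subseteq\cC_p$ be formed by the indecomposable summands of $A\oplus T\oplus\tau^2T$. The kernel of $\Hom_\cC(A,-)$ on $\cX$ is the square-zero ideal
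\[\cE(X,Y)=\Hom_\cD(X,FY)\cong D\Hom_\cD(Y,\tau^2X).\]
It is therefore homogeneous for both the given and the canonical gradings. The quotient $\cX/\cE$ is a full subcategory of $\md A$.

The two gradings of $\cX/\cE$ agree on $C$. By Lemma \ref{shift}(b), we can shift the lifts of the projective $A$-modules so that they agree on the left $C$-module $\Hom_A(A,T)$. They then agree on $A=(\End_CT)^{\rm op}$. Shifting the lifts of the remaining objects $X$, we make them agree on all the bricks $\Hom_A(A,X)$, and hence on the whole of $\cX/\cE$.

The left $\cX/\cE$-module $\cE(T_a,-)\cong D\Hom_A(-,\tau^2T_a)$ is a brick, by Yoneda's lemma. So its two gradings differ by right multiplication by an element $y_a\in G$. A nonzero morphism $T_b\to T_a$ of $C$ of degree $h$ induces a nonzero map $\cE(T_a,-)\to\cE(T_b,-)$. Comparing degrees, we get $y_ah=hy_b$.

Conjugate the grading so that the arrows of a spanning tree of the quiver of $C$ have degree $1$. Then all $y_a$ equal one element $y$, and $E^z_{gy}=E^\circ_g$. This element centralises the subgroup $G_0$ generated by the degrees occurring in $C$. The degrees occurring in $E^\circ$ also lie in $G_0$. As $R$ is connected, $G$ is generated by $G_0$ and $y$, so $y$ is central.
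\end{proof}

\subsection{}
We deduce a characterisation of the coverings studied in \cite{ABS2} and \cite{Z}.

\begin{cor}
The covering $p$ extends to a Galois covering of $\ind\cC$ if and only if it is a quotient of $\check C\to\tilde C$.
\end{cor}

\begin{proof}
If the grading extends to $\ind\cC$, then every $\overline X$ is graded, so $p_\lambda$ is dense. By Theorems \ref{main}(c) and \ref{central}, the grading is conjugate to one with $C$ in degree $1$ and $E$ in a single degree. So it is induced from $\ZZ$. Conversely, the $\ZZ$-grading defining $\check C$ is the restriction of that of $\ind\cC$.
\end{proof}

In particular, for $r\ge2$, the covering $\check C_{\rm free}$ has a dense push-down functor although it does not come from any covering of the cluster category.

\end{document}
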